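\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[linktocpage]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\phi}{\varphi}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Primes}{\mathbb{P}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\DPR}{\mathrm{DPR}}
\newcommand{\PP}{\mathrm{PP}}
\newcommand{\EPP}{\mathrm{EPP}}

\title[The decidability criterion for modules over a Pr\"ufer domain]{A short proof of the decidability criterion for modules over a Pr\"ufer domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

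\begin{abstract}
We give a short proof of Gregory's characterisation of the recursive Pr\"ufer domains whose theory of modules is decidable. The proof also shows that one of the three sets in that characterisation can be replaced by a simpler one.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent
In this article we give a new proof of the theorem of Gregory, \cite{Gre23}, which determines when the theory $T_R$ of all modules over a recursive Pr\"ufer domain $R$ is decidable.

The subject begins with Szmielew's decision procedure for abelian groups, \cite{Szm}, which Eklof and Fischer, \cite{EF}, carried over to suitable Dedekind domains. Puninski, Puninskaya and Toffalori, \cite{PPT}, treated valuation domains with dense archimedean value group, and Gregory, \cite{Gre15}, treated all valuation domains.

Over Pr\"ufer domains the answer is given in terms of sets which record information about prime ideals. They are defined in section \ref{Ssets}. Gregory, L'Innocente, Puninski and Toffalori, \cite{GLPT}, introduced $\DPR(R)$ to handle domains with infinite residue fields. Gregory, L'Innocente and Toffalori, \cite{GLT}, drawing on work of Point and Prest, \cite{PoPr}, added $\PP(R)$ to handle dense value groups. For the general case Gregory enlarged $\PP(R)$ to $\EPP(R)$, introduced a third set $X(R)$, and proved the equivalence of (1) and (2) below, \cite[\S 11]{Gre23}.

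\smallskip\noindent
\textbf{Main Theorem \ref{main}.}
{\it For a recursive Pr\"ufer domain $R$, the following are equivalent.
\begin{enumerate}[(1)]
\item $T_R$ is decidable.
\item $\DPR(R)$, $\EPP(R)$ and $X(R)$ are recursive.
\item $R^4\setminus\DPR(R)$, $\PP(R)$ and $X(R)$ are recursively enumerable.
\end{enumerate}}

\smallskip\noindent
The hard implication is (2)$\Rightarrow$(1). The only earlier proof known to us is the original one, which takes up most of the hundred pages of \cite{Gre23}. It uses the algorithm of \cite{GLPT} for the Ziegler spectrum, the reductions of \cite{GLT} and elementary duality. It rewrites a given sentence through a long series of cases, with several measures of complexity to ensure termination.

We use none of this. The unsatisfiable sentences can be enumerated for any recursive ring, so it is enough to enumerate the satisfiable ones. We may therefore start from a model and extract from it, by choices which need not be effective, a finite certificate that a model exists. To find certificates, we replace a uniserial module $J/I$ by the pair of torsion-free modules $(J,I)$. Three kinds of sentences about such pairs suffice, one for each set in (3). From the model theory of modules we need only the Baur--Monk theorem and Ziegler's reduction to uniserial modules.

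Several ingredients have earlier sources. Proving decidability by enumerating the invariants of indecomposable modules goes back at least to Ziegler, \cite[\S 9]{Zie}; see also \cite[Ch.~17]{Pre}. The two prime ideals which we attach to $J/I$ are those used in \cite{Gre15} and \cite{GLPT}. The uniserial modules with non-trivial finite invariants were analysed in \cite{PPT}, \cite{Gre15} and \cite[\S 6]{Gre23}, and modules built from two primes and a scalar, much like ours, occur in \cite[\S 10]{Gre23}. For the easy implication (1)$\Rightarrow$(2), which we prove for completeness, we use essentially the sentences of \cite[6.4]{GLPT} and \cite[\S 3]{Gre23}.

Section \ref{Sprelim} collects the background and ends with a guide to the proof.

\section{Preliminaries}\label{Sprelim}

\noindent
Notation: We write $\N$ for the positive integers, $\N_0$ for $\N\cup\{0\}$ and $\Primes$ for the prime numbers, and abbreviate ``recursively enumerable'' to r.e. Throughout, $R$ is a Pr\"ufer domain with field of fractions $Q$. Scalars act on the left and $M[a]:=\{x\in M\mid ax=0\}$. For subgroups $C,D$ of an abelian group, put
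\[[C:D]:=|C/(C\cap D)|\in\N\cup\{\infty\}.\]
Thus $[C:D]=1$ means that $C\subseteq D$. We write $C\ll D$ if $C\subseteq D$ and $[D:C]=\infty$.

\subsection{Model theory of modules}

A \textbf{pp-formula} $\phi(x)$ is a formula $\exists\bar y\,(H\bar y=\bar hx)$, where $H$ is a matrix and $\bar h$ is a column over $R$. It defines a submodule $\phi(M)$ of each module $M$, and $\phi(\bigoplus M_i)=\bigoplus\phi(M_i)$.

\begin{theorem}[Baur--Monk, {\cite[2.15]{Pre}}]\label{BM}
For each sentence $\sigma$ in the language of $R$-modules there are $N\in\N$ and pp-formulae $\phi_1,\psi_1,\ldots,\phi_l,\psi_l$ such that the truth of $\sigma$ in a module $M$ depends only on the vector
\[v(M):=\bigl(\min\{[\phi_i(M):\psi_i(M)],N\}\bigr)_{1\leq i\leq l}.\]
\end{theorem}

Call $(J,I)$ a \textbf{standard pair}, and $J/I$ a \textbf{standard module}, if $I\subsetneq J$ are $R_\m$-submodules of $Q$ for some maximal ideal $\m$.

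\begin{theorem}[Ziegler]\label{Zie}
Every $R$-module is elementarily equivalent to a direct sum of standard modules.
\end{theorem}

\noindent
This combines the following classical facts. Every module is elementarily equivalent to a direct sum of indecomposable pure-injectives, \cite[4.36]{Pre}. Each of these has a local endomorphism ring, \cite[4.27]{Pre}, and so is an indecomposable pure-injective module over some $R_\m$. Since $R_\m$ is a valuation domain, such a module is the pure-injective hull of some $J/I$, \cite[p.~168]{Zie}. Finally, every module is elementarily equivalent to its hull, \cite[2.27]{Pre}, and direct sums preserve elementary equivalence by \ref{BM}.

\subsection{Decidability and recursive Pr\"ufer domains}

A ring is \textbf{recursive} if it is finite or is identified with $\N$ in such a way that its operations are recursive. If $R$ is recursive then so is $Q$, and $T_R$ is r.e.

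\begin{lemma}\label{enum}
Let $R$ be recursive. Suppose that $S$ is an r.e.\ set of sentences, each true in some $R$-module, and that $S$ contains every sentence which is true in some standard module. Then $T_R$ is decidable.
\end{lemma}
\begin{proof}
Since $T_R$ is r.e., it is enough to enumerate the satisfiable sentences. Given $N$ and pp-formulae $\phi_1,\psi_1,\ldots,\phi_l,\psi_l$, and $w\in\{1,\ldots,N\}^l$, let $\chi_w$ be the sentence expressing $v(M)=w$. List $\sigma$ whenever we find such data and vectors $w_1,\ldots,w_h$, with $h\in\N_0$, for which
\[\chi_{w_1},\ldots,\chi_{w_h}\in S\quad\text{and}\quad T_R\vdash\chi_w\rightarrow\sigma,\]
where $w$ is the coordinatewise product of the $w_j$, truncated at $N$. A listed sentence holds in a direct sum of models of the $\chi_{w_j}$.

Conversely, let $\sigma$ be satisfiable and take the data given by \ref{BM}. By \ref{Zie}, $\sigma$ holds in a direct sum $M$ of standard modules. Because of the truncation, $v(M)=v(U_1\oplus\cdots\oplus U_h)$ for finitely many of the summands. The vectors $w_j:=v(U_j)$ cause $\sigma$ to be listed.
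\end{proof}

\subsection{Submodules of the field of fractions}

From here until section \ref{Smain} we assume that $R$ is not a field. In particular $R$ is infinite.

For each prime ideal $\p$, the ring $R_\p$ is a valuation domain. So the $R_\p$-submodules of $Q$ form a chain, as do the prime ideals of $R$ contained in $\p$. Also, $r\in Q\setminus\p R_\p$ implies $r^{-1}\in R_\p$. We use these facts freely.

\begin{lemma}\label{val}
Let $\p$ be a prime ideal of $R$.
\begin{enumerate}[(i)]
\item If $I\subsetneq J\subseteq Q$ are $R_\p$-modules and $J/I$ is finitely generated then $J$ is cyclic.
\item If $\p R_\p$ is not principal, $F\subseteq\p R_\p$ is finite and $N\in\N$, then $F\subseteq t^NR_\p$ for some non-zero $t\in\p$.
\item If $\q\subsetneq\p$ is prime then $\q R_\q\ll R_\p\ll R_\q$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The module $J$ is the sum of $I$ and finitely many cyclic modules, so it equals one of them.

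(ii) Take a non-zero $x\in\p R_\p$ with $F\subseteq xR_\p$. No element of $\p R_\p$ generates it, so each is a product of two elements of $\p R_\p$. Hence $x$ is a product of $N$ such elements. Let $t$ be a factor which divides the others, multiplied by a unit so that it lies in $R$.

(iii) The $R_\p$-module $\q R_\q$ does not contain $1$, so $\q R_\q\subseteq R_\p\subseteq R_\q$. Take $t\in\p\setminus\q$. Multiplication by $t$ fixes the outer two modules, so the distinct modules $t^kR_\p$, $k\in\Z$, all lie between them.
\end{proof}

For a prime ideal $\m$ and an $R_\m$-submodule $J$ of $Q$, put
\[J^\#:=\{r\in R\mid r=0\text{ or }rJ\neq J\};\]
compare \cite[Ch.~II, \S 4]{FS}. This is an ideal, because the sum of two proper $R_\m$-submodules of $J$ is proper. It is prime and contained in $\m$, and $J$ is a module over $R_{J^\#}$. Note that $(R_\m)^\#=\m$ and that $(sJ)^\#=J^\#$ for $s\in Q^\times$.

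\begin{lemma}\label{sharp}
\leavevmode
\begin{enumerate}[(i)]
\item On a standard module $J/I$, an element $r\in R$ acts injectively if and only if $r\notin I^\#$, and surjectively if and only if $r\notin J^\#$.
\item Let $J$ be a non-zero $R_\m$-submodule of $Q$ and let $\p:=J^\#$. If $\p R_\p$ is principal then $J$ is a cyclic $R_\p$-module. If not, then $rJ\ll J$ for all $r\in\p R_\p$. In both cases $[J:rJ]=[R_\p:rR_\p]$ for all $r\in Q$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The case $r=0$ is clear. For $r\neq0$ the kernel is $(r^{-1}I\cap J)/I$ and the image is $(rJ+I)/I$, and the modules involved form a chain.

(ii) If $t\in\p$ generates $\p R_\p$ then $J/tJ$ is a non-zero vector space over $R_\p/\p R_\p$ whose subspaces form a chain. It has dimension one, so $J$ is cyclic by \ref{val}(i), and the equality of indices follows.

Suppose that $\p R_\p$ is not principal. If $r\in\p R_\p$ then, for each $N$, \ref{val}(ii) gives a non-zero $t\in\p$ with $[J:rJ]\geq[J:tJ]^N\geq2^N$. So $[J:rJ]=\infty$. If $r\notin\p R_\p$ then $[J:rJ]=1$. The same holds with $R_\p$ in place of $J$.
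\end{proof}

\subsection{Guide to the proof}

Section \ref{Ssets} proves (1)$\Rightarrow$(2). For (3)$\Rightarrow$(1) we construct a set $S$ as in \ref{enum}. We regard two pairs of submodules of $Q$-vector spaces as close if finitely many indices between their scalar multiples agree up to a bound. There are three steps.
\begin{enumerate}[(A)]
\item A sentence true in a standard module $J/I$ is true in $J'/I'$ for every pair $(J',I')$ close enough to $(J,I)$. (\S\ref{Spairs})
\item Every standard pair can be approximated by pairs made from scalar multiples of $R_\p$ and $R_\q$, or of $\m R_\m$ and $R_\m$. (\S\ref{Sdense})
\item Closeness to $(R_\p,R_\q)$ or $(\m R_\m,R_\m)$ is forced by a sentence whose satisfiability is certified by a single element of $R^4\setminus\DPR(R)$, $X(R)$ or $\PP(R)$. (\S\ref{Stest})
\end{enumerate}
The only algorithm is a search for formal proofs, in section \ref{Smain}.

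\section{Recursive sets}\label{Ssets}

\noindent
We define the sets in the main theorem and express membership in each of them in terms of the satisfiability of a sentence.

\subsection{The set $\DPR(R)$}

\begin{definition}
A tuple $(a,b,c,d)\in R^4$ lies outside $\DPR(R)$ if and only if there are prime ideals $\p,\q$ with $\p+\q\neq R$, $a\notin\p$, $b\in\p$, $c\notin\q$ and $d\in\q$.
\end{definition}

\begin{proposition}\label{necDPR}
If $R$ is recursive and $T_R$ is decidable then $\DPR(R)$ is recursive.
\end{proposition}
\begin{proof}
We show that $(a,b,c,d)\notin\DPR(R)$ if and only if some module $M$ satisfies
\[M[a]=0,\qquad cM=M,\qquad M[b]\not\subseteq dM.\]
Given $\p$ and $\q$, take a maximal ideal $\m\supseteq\p+\q$. Both $\p R_\p$ and $\q R_\q$ lie in $\m R_\m\subseteq R_\q$. Then $M:=R_\q/\p R_\p$ is as required, since the class of $1$ lies in $M[b]\setminus dM$. Conversely, if some module satisfies the conditions then, by \ref{Zie}, so does a standard module $J/I$. By \ref{sharp}(i) we may take $\p:=I^\#$ and $\q:=J^\#$.
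\end{proof}

\subsection{The sets $\PP(R)$, $\EPP(R)$ and $X(R)$}

For $\gamma,a\in R$, a \textbf{$(\gamma,a)$-family} is a finite sequence $(\p_i,I_i)_i$, possibly empty and possibly with repetitions, where $\p_i$ is a prime ideal with $\gamma\notin\p_i$ and $I_i$ is an ideal of $R_{\p_i}$, not necessarily proper, with $a\in I_i$.

\begin{definition}
\leavevmode
\begin{enumerate}[(i)]
\item $\EPP(R)$ consists of the $(p,n;a;\gamma;e,m)\in\Primes\times\N_0\times R^3\times\N_0$ for which some $(\gamma,a)$-family has $\prod_i|R_{\p_i}/I_i|=p^n$ and $\prod_i|R_{\p_i}/eR_{\p_i}|=p^m$.
\item $X(R)$ consists of the $(p,n;e,\gamma,a,\delta)\in\Primes\times\N\times(R\setminus\{0\})\times R^3$ for which some $(\gamma,a)$-family has $\prod_i|R_{\p_i}/eR_{\p_i}|=p^n$ and $\delta\notin I_i^\#$ for all $i$.
\item $\PP(R)$ consists of the $(p,n,a,\gamma)\in\Primes\times\N\times R^2$ for which there is a finite sequence of maximal ideals $\m_i$ with $a\in\m_i$, $\gamma\notin\m_i$ and $\prod_i|R/\m_i|=p^n$.
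\end{enumerate}
\end{definition}

\noindent
In \cite{Gre23}, $I_i^\#$ denotes the ideal of $R_{\p_i}$ consisting of the zero divisors on $R_{\p_i}/I_i$, or the maximal ideal when $I_i=R_{\p_i}$. By \ref{sharp}(i), ours is its intersection with $R$, so $X(R)$ is the same set as there. Replacing each $R_{\p_i}/I_i$ by its composition factors shows, as in \cite[\S 3]{Gre23}, that for $n\in\N$
\begin{equation}\label{slice}
(p,n,a,\gamma)\in\PP(R)\quad\Longleftrightarrow\quad(p,n;a;\gamma;1,0)\in\EPP(R).\tag{$*$}
\end{equation}

\begin{proposition}\label{necEPPX}
If $R$ is recursive and $T_R$ is decidable then $\EPP(R)$ and $X(R)$ are recursive.
\end{proposition}
\begin{proof}
As $R$ is infinite, $(p,n;a;\gamma;0,m)\in\EPP(R)$ exactly when $n=m=0$. So let $e\neq0$, and let $\eta$ be the sentence expressing
\[M[e]\subseteq eM,\qquad\gamma M=M,\qquad e^2aM=0.\]
It holds in a direct sum if and only if it holds in each summand. If $\gamma\notin\p$ and $I$ is an ideal of $R_\p$ containing $a$, then $U:=R_\p/e^2I$ satisfies $\eta$, and
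\[U/eU\cong R_\p/eR_\p,\qquad e^2U\cong R_\p/I.\]
Moreover, if $U\neq0$ then $U[\delta]=0$ is equivalent to $\delta\notin I^\#$, by \ref{sharp}(i).

Conversely, let $U\models\eta$ be a standard module such that $U$ or $U/eU$ is finite and non-zero. We claim that $U$ has the form just described. By \ref{val}(i), $U\cong R_\m/L$ for a proper ideal $L$, and $\gamma U=U$ gives $\gamma\notin\m$. If $e\notin\m$ then $L\subseteq e^2R_\m$ trivially. If $e\in\m$ then $U[e]\subseteq eU\neq U$, so $e\notin L$ and $L\subseteq eR_\m$. Now $U[e]\subseteq eU$ reads $e^{-1}L\subseteq eR_\m$. In both cases $L=e^2I$ for an ideal $I$, and $e^2aU=0$ gives $a\in I$. This proves the claim.

It follows that
\begin{itemize}
\item $(p,n;a;\gamma;e,m)\in\EPP(R)$ if and only if some $M\models\eta$ has $|M/eM|=p^m$ and $|e^2M|=p^n$;
\item $(p,n;e,\gamma,a,\delta)\in X(R)$ if and only if some $M\models\eta$ has $|M/eM|=p^n$ and $M[\delta]=0$.
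\end{itemize}
Indeed, for the forward directions take $M:=\bigoplus_iR_{\p_i}/e^2I_i$. For the reverse directions we may assume, by \ref{Zie}, that $M$ is a direct sum of standard modules. In the first case $M$ is finite. In the second we discard the summands $U$ with $U=eU$. Either way there are now finitely many summands, and the claim applies to each.
\end{proof}

\section{Pairs of submodules}\label{Spairs}

\noindent
A \textbf{pair} $P=(A,B)$ is a $Q$-vector space with two distinguished $R$-submodules $A$ and $B$. We view it as a structure in the language of $Q$-vector spaces with two unary predicates. For a pair of submodules of $Q$, the ambient space is $Q$. The \textbf{indices} of $P$ are the numbers $[C:rD]$, where $C,D\in\{A,B\}$ and $r\in Q$.

\begin{definition}
Let $N\geq2$ and let $F\subseteq Q$ be a finite set containing the inverses of its non-zero elements. The \textbf{neighbourhood} of $P$ given by $(F,N)$ is the class of pairs in which $\min\{[C:rD],N\}$ has the same value as in $P$, for all $r\in F$ and all four choices of $C,D$.
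\end{definition}

\noindent
A neighbourhood is a neighbourhood of each of its members.

A \textbf{term} is a formal expression $rA$ or $rB$ with $r\in Q$, where $r=0$ is allowed. Given two terms $\tau=(\tau_1,\tau_2)$, we obtain from each pair $P$ a new pair $\tau(P):=(\tau_1(P),\tau_2(P))$, which we say is \textbf{derived} from $P$. The index $[sC:rD]$ equals $[C:s^{-1}rD]$ if $s\neq0$ and equals $1$ if $s=0$. This gives the following.

\begin{remark}\label{cont}
Given $N$ and finitely many terms, $P$ has a neighbourhood on which all indices between these terms, truncated at $N$, are constant. In particular, if $\tau(P)$ lies in a neighbourhood $\mathcal U$ then $\tau$ maps some neighbourhood of $P$ into $\mathcal U$.
\end{remark}

The next proof uses the usual normal form for pp-formulae over a valuation domain. The idea of fixing the order of a finite chain of definable subgroups also appears in \cite[\S 4]{GLT}.

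\begin{proposition}\label{open}
Let $(J,I)$ be a standard pair and let $J/I\models\sigma$. Then $(J,I)$ has a neighbourhood in which every pair $(A,B)$ satisfies $B\subseteq A$ and $A/B\models\sigma$.
\end{proposition}
\begin{proof}
Let $J$ and $I$ be $R_\m$-modules. Take $N\geq2$ and pp-formulae $\phi_i,\psi_i$ for $\sigma$ as in \ref{BM}. Any matrix over $R_\m$ can be made diagonal by invertible row and column operations, by repeatedly pivoting on an entry which divides all the others. Do this for the matrices of the $\phi_i$ and $\psi_i$. Choose $\gamma\in R\setminus\m$ such that all the operations used, and their inverses, are defined over $R[1/\gamma]$.

In $R[1/\gamma]$-modules, each $\phi$ among the $\phi_i,\psi_i$ is then equivalent to a finite conjunction $\bigwedge_j\exists y\,(c_jy=b_jx)$ with $b_j,c_j\in R[1/\gamma]$. Conjuncts with $b_j=0$ may be omitted. So if $(A,B)$ is a pair of $R[1/\gamma]$-modules with $B\subseteq A$, then the preimage of $\phi(A/B)$ in $A$ is
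\begin{equation}\label{pre}
A\cap\bigcap_j\bigl(b_j^{-1}c_jA+b_j^{-1}B\bigr).\tag{$\dagger$}
\end{equation}

Let $\mathcal T$ consist of $A$, $B$, $\gamma A$, $\gamma B$ and all the terms occurring in the expressions \eqref{pre}. Apply \ref{cont} to $(J,I)$, $N$ and $\mathcal T$, and let $(A,B)$ lie in the resulting neighbourhood. As $N\geq2$, the same inclusions hold between members of $\mathcal T$ in $(A,B)$ as in $(J,I)$. Hence $B\subseteq A$ are $R[1/\gamma]$-modules, and $\mathcal T$ forms a chain, ordered in the same way in both pairs.

Each expression \eqref{pre} therefore reduces to a single member of $\mathcal T$, the same one in both pairs. So each index of $\psi_i$ in $\phi_i$ is an index between two fixed members of $\mathcal T$. Thus $v(A/B)=v(J/I)$, and $A/B\models\sigma$.
\end{proof}

\section{Approximating uniserial modules}\label{Sdense}

\begin{definition}
The \textbf{basic pairs} are
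\begin{enumerate}[(a)]
\item $(R_\p,R_\q)$, where $\q\subsetneq\p$ are prime ideals, and
\item $(\m R_\m,R_\m)$, where $\m$ is a maximal ideal, $R/\m$ is finite and $\m R_\m$ is not principal.
\end{enumerate}
\end{definition}

\noindent
If $\p$ and $\q$ are comparable primes and $\lambda\in Q$, then $(R_\p,\lambda R_\q)$ is derived from a basic pair. This includes the case $\p=\q$: since $R$ is not a field, every prime is comparable with a different one.

\begin{proposition}\label{dense}
Every neighbourhood of a standard pair contains a pair derived from a basic pair.
\end{proposition}
\begin{proof}
Let $I\subsetneq J\subseteq Q$ be modules over $V:=R_\m$, and let the neighbourhood be given by $(F,N)$. The primes $\p:=J^\#$ and $\q:=I^\#$ lie in $\m$ and so are comparable.

\smallskip\noindent
\textbf{Case 1:} $I=\lambda J$ for some $\lambda\in Q$.

\noindent
By \ref{sharp}(ii), $(R_\p,\lambda R_\p)$ has the same indices as $(J,I)$. From now on assume that Case 1 does not hold. In particular $I\neq0$.

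\smallskip\noindent
\textbf{Case 2:} For some $r\in Q^\times$, the smaller of $rJ$ and $I$ has finite index in the larger.

\noindent
By \ref{val}(i), the larger module is cyclic. The finite quotient has a simple submodule, generated by the class of $x$ say. Then the smaller module is $x\m V$, and $R/\m$ is finite. The ideal $\m V$ is not principal, as otherwise Case 1 would hold. So $(J,I)$ is itself derived from the basic pair $(\m V,V)$.

\smallskip\noindent
\textbf{Case 3:} For every $r\in Q^\times$, either $I\ll rJ$ or $rJ\ll I$.

\noindent
We look for a pair $(R_\p,\lambda R_\q)$ with $\lambda\neq0$. By \ref{sharp}(ii), any such pair reproduces the indices $[J:rJ]$ and $[I:rI]$ for all $r\in Q$. So it is enough to arrange, for all non-zero $r\in F$, that
\begin{equation}\label{cut}
I\ll rJ\ \Rightarrow\ \lambda R_\q\ll rR_\p\qquad\text{and}\qquad rJ\ll I\ \Rightarrow\ rR_\p\ll\lambda R_\q.\tag{$\ddagger$}
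\end{equation}
If $J=Q$ then $\p=0$, while $\q\neq0$ because $0\neq I\neq Q$. So $\lambda:=1$ works, by \ref{val}(iii).

Suppose that $J\neq Q$. Then both alternatives occur: $I\ll J$, and $(y/x)J\ll I$ whenever $x\in Q\setminus J$ and $0\neq y\in I$. Enlarging $F$, we may assume that both occur among its non-zero elements. Among these elements choose $r_0$ with $I\ll r_0J$ and $r_0V$ smallest, and $r_1$ with $r_1J\ll I$ and $r_1V$ largest.

Put $a:=r_1/r_0$. Then $aJ\subsetneq J$ and $aI\subseteq ar_0J=r_1J\subsetneq I$, so $a\in\p R_\p\cap\q R_\q$. Now \eqref{cut} holds for $\lambda:=r_0b$ provided that
\[aR_\p\ll bR_\q\ll R_\p.\]
If $\p\subsetneq\q$ take $b:=1$, and if $\q\subsetneq\p$ take $b:=a$. Both choices work by \ref{val}(iii). If $\p=\q$ then $\p R_\p$ is not principal, since otherwise $J$ and $I$ would be cyclic over $R_\p$ by \ref{sharp}(ii), and Case 1 would hold. By \ref{val}(ii) there is a non-zero $b\in\p$ with $a\in b^2R_\p$, and this $b$ works by \ref{sharp}(ii).
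\end{proof}

\section{Test sentences}\label{Stest}

\noindent
For $\gamma,\delta,u\in R$, let $\alpha(\gamma,\delta,u)$ be the sentence in the language of pairs expressing
\[\gamma A=A,\qquad\delta B=B,\qquad uB\subseteq A\subseteq B.\]

\begin{definition}
The \textbf{test sentences} are the following.
\begin{enumerate}[(T1)]
\item $\alpha(\gamma,t\delta,u)\wedge[A:tA]\geq k$, where $k\in\N$ and $(\gamma,t,t\delta,u)\notin\DPR(R)$.
\item $\alpha(\gamma,t\delta,u)\wedge[A:tA]=p^n$, where $(p,n;t,\gamma,u,t\delta)\in X(R)$.
\item $\alpha(\gamma,\gamma,t)\wedge[B:A]=p^n$, where $(p,n,t,\gamma)\in\PP(R)$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{sat}
Every test sentence is true in some pair.
\end{lemma}
\begin{proof}
By \ref{val}(iii), $(R_\p,R_\q)$ satisfies $\alpha(\gamma,t\delta,u)$ whenever $\q\subsetneq\p$, $\gamma\notin\p$, $t\delta\notin\q$ and $u\in\q$.

(T1) Let $\p,\q$ witness $(\gamma,t,t\delta,u)\notin\DPR(R)$. They are comparable and $t\in\p\setminus\q$, so $\q\subsetneq\p$. Take the direct sum of $k$ copies of $(R_\p,R_\q)$.

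(T2) Take a $(\gamma,u)$-family $(\p_i,I_i)_i$ witnessing membership in $X(R)$. Discard the members with $t\notin\p_i$, which does not change the product. For the others, $\q_i:=I_i^\#$ does not contain $t\delta$, so $\q_i\subsetneq\p_i$. Hence $I_i\neq R_{\p_i}$, and $u\in I_i$ gives $u\in\q_i$ by \ref{sharp}(i). Take the direct sum of the pairs $(R_{\p_i},R_{\q_i})$.

(T3) Take the direct sum of the pairs $(\m_iR_{\m_i},R_{\m_i})$, where the $\m_i$ witness membership in $\PP(R)$.
\end{proof}

\begin{proposition}\label{isolate}
For each neighbourhood $\mathcal W$ of a basic pair $P$ there is a test sentence $\theta$ such that every pair satisfying $\theta$ lies in $\mathcal W$.
\end{proposition}
\begin{proof}
Let $\mathcal W$ be given by $(F,N)$. We find a test sentence $\theta$ which is true in $P$ and which determines $\min\{[C:rD],N\}$ for all $r\in F$ and $C,D\in\{A,B\}$.

\smallskip\noindent
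\textbf{Case (a):} $P=(R_\p,R_\q)$ with $\q\subsetneq\p$.

\noindent
Choose $t\in\p\setminus\q$ such that, for each $r\in F\cap\p R_\p$,
\begin{equation}\label{powers}
r/t^N\in R_\p\quad\text{or}\quad r/t^j\text{ is a unit of }R_\p\text{ for some }j\geq1.\tag{$\star$}
\end{equation}
If $\p R_\p$ is principal, a generator will do. If not, apply \ref{val}(ii) to $F\cap\p R_\p$ together with one element of $\p\setminus\q$. Next choose $u\in\q$ with $F\cap\q R_\q\subseteq uR_\q$. Taking common denominators, choose $\gamma\in R\setminus\p$ and $\delta\in R\setminus\q$ such that, for each $r\in F\cap\p R_\p$, \eqref{powers} holds with $R[1/\gamma]$ in place of $R_\p$, and
\[F\cap R_\p\subseteq R[1/\gamma],\qquad F\cap R_\q\subseteq R[1/\delta],\qquad F\cap\q R_\q\subseteq uR[1/\delta].\]

If $R_\p/tR_\p$ is infinite, let $\theta$ be (T1) with $k:=N$. The primes $\p,\q$ witness $(\gamma,t,t\delta,u)\notin\DPR(R)$. Otherwise $R_\p/tR_\p$ is a finite local ring, so has order $p^n$ for some $p\in\Primes$ and $n\in\N$, and we let $\theta$ be (T2). The family with the single member $(\p,\q R_\q)$ witnesses $(p,n;t,\gamma,u,t\delta)\in X(R)$. In both cases $\theta$ is a test sentence true in $P$.

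Let $(A,B)\models\theta$ and $r\in F$. Then $A$ is an $R[1/\gamma]$-module and $B$ is an $R[1/(t\delta)]$-module. Put $\kappa:=[A:tA]$. We have $\kappa\geq2$, and $\theta$ determines $\min\{\kappa,N\}$. If $r\notin\p R_\p$ then $r^{-1}\in R[1/\gamma]$, so $[A:rA]=1$. If $r\in\p R_\p$ then $[A:rA]\geq\kappa^N\geq N$ or $[A:rA]=\kappa^j$, according to the alternative in \eqref{powers}.

For the other indices, note that $tB=B$ gives
\[uB\subseteq t^NA\subseteq A\subseteq t^{-N}A\subseteq B.\]
Hence $[A:uB]\geq N$ and $[B:A]\geq N$.
\begin{itemize}
\item If $r\in\q R_\q$ then $rB\subseteq uB$. So $[A:rB]\geq N$, $[B:rB]\geq N$ and $[rB:A]=1$.
\item If $r\notin\q R_\q$ then $r^{-1}\in R[1/\delta]$ and $B\subseteq rB$. So $[A:rB]=[B:rB]=1$ and $[rB:A]\geq N$.
\end{itemize}
Finally, $[B:rA]$ is $[r^{-1}B:A]$ if $r\neq0$ and is $[B:rB]$ if $r=0$, so it has been covered too.

\smallskip\noindent
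\textbf{Case (b):} $P=(\m R_\m,R_\m)$ with $|R/\m|=p^n$ and $\m R_\m$ not principal.

\noindent
By \ref{val}(ii), and taking a common denominator, there are $0\neq t\in\m$ and $\gamma\in R\setminus\m$ with
\[F\cap\m R_\m\subseteq t^{N+1}R[1/\gamma],\qquad F\cap R_\m\subseteq R[1/\gamma].\]
Let $\theta$ be (T3). It is true in $P$, and $\m$ witnesses $(p,n,t,\gamma)\in\PP(R)$.

Let $(A,B)\models\theta$, $r\in F$ and $C,D\in\{A,B\}$. Both $A$ and $B$ are $R[1/\gamma]$-modules. Since $tB\subseteq A\subsetneq B$, we have $[A:t^{N+1}B]\geq[B:tB]^N\geq N$.
\begin{itemize}
\item If $r\in\m R_\m$ then $rD\subseteq t^{N+1}B\subseteq A\subseteq C$, so $[C:rD]\geq N$.
\item If $r\notin R_\m$ then $r^{-1}\in F\cap\m R_\m$ and likewise $r^{-1}C\subseteq D$, so $[C:rD]=1$.
\item Otherwise $r$ is a unit of $R[1/\gamma]$, so $[C:rD]=[C:D]$. This is $p^n$ for $(C,D)=(B,A)$ and $1$ for the other three choices.\qedhere
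\end{itemize}
\end{proof}

\section{The main theorem}\label{Smain}

\begin{theorem}\label{main}
For a recursive Pr\"ufer domain $R$, the following are equivalent.
\begin{enumerate}[(1)]
\item $T_R$ is decidable.
\item $\DPR(R)$, $\EPP(R)$ and $X(R)$ are recursive.
\item $R^4\setminus\DPR(R)$, $\PP(R)$ and $X(R)$ are recursively enumerable.
\end{enumerate}
\end{theorem}
\begin{proof}
If $R$ is a field then all three hold. The only standard module is $R$, whose complete theory is decidable, so \ref{enum} gives (1). The only ideals are $0$ and $R$, so membership in the sets of section \ref{Ssets} can be checked directly from the definitions.

Suppose that $R$ is not a field. Then (1)$\Rightarrow$(2) is \ref{necDPR} and \ref{necEPPX}, and (2)$\Rightarrow$(3) follows from \eqref{slice}.

Assume (3). Then the set of test sentences is r.e. The pairs are the models of an r.e.\ set of axioms $T^*$. For a sentence $\sigma$ about $R$-modules and terms $\tau=(\tau_1,\tau_2)$, let $\sigma^\tau$ be the sentence about pairs which says that $\tau_2\subseteq\tau_1$ and $\tau_1/\tau_2\models\sigma$. It can be computed from $\sigma$ and $\tau$: restrict the quantifiers of $\sigma$ to $\tau_1$ and read equality as congruence modulo $\tau_2$. So the set
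\[S:=\{\sigma\mid T^*\vdash\theta\rightarrow\sigma^\tau\text{ for some test sentence }\theta\text{ and some }\tau\}\]
is r.e. By \ref{sat}, each $\sigma\in S$ is true in some $R$-module.

Now let $\sigma$ be true in a standard module $J/I$, and let $\mathcal U$ be the neighbourhood of $(J,I)$ given by \ref{open}. By \ref{dense}, $\tau(P)\in\mathcal U$ for some basic pair $P$ and some $\tau$. By \ref{cont}, $\tau$ maps a neighbourhood $\mathcal W$ of $P$ into $\mathcal U$, so $\sigma^\tau$ holds throughout $\mathcal W$. By \ref{isolate}, $\mathcal W$ contains all pairs satisfying some test sentence $\theta$. The completeness theorem gives $T^*\vdash\theta\rightarrow\sigma^\tau$, so $\sigma\in S$. Therefore $T_R$ is decidable, by \ref{enum}.
\end{proof}

\noindent
The two special cases singled out in the introduction of \cite{Gre23} follow at once.

\begin{cor}
Let $R$ be a recursive Pr\"ufer domain.
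\begin{enumerate}[(i)]
\item If $R/\m$ is infinite for every maximal ideal $\m$, then $T_R$ is decidable exactly when $\DPR(R)$ is recursive.
\item If the value group of $R_\m$ is dense for every maximal ideal $\m$, then $T_R$ is decidable exactly when $\DPR(R)$ and $\PP(R)$ are recursive.
\end{enumerate}
\end{cor}
\begin{proof}
Suppose that $e\neq0$ and that $R_\p/eR_\p$ is finite and non-zero. Then $\p$ is maximal with finite residue field, and $\p R_\p$ is non-zero and principal by \ref{sharp}(ii). So $X(R)$ is empty in both cases. In case (i), $\PP(R)$ is empty as well. Now apply \ref{main} and \eqref{slice}.
\end{proof}

\end{document}
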